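# Optimal constraints on non-standard $HWW$ couplings from single Higgs production at an electron-proton collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** The process $e^-p\to\nu_eHj$ at the Large Hadron-Electron Collider (LHeC) isolates the $HWW$ vertex. Sharma and Shivaji projected limits on its non-standard parameters from one azimuthal angle. We calculate analytically, at leading order, the information carried by the full kinematics, and we express it through their published cross section coefficients. With their cuts and normalization uncertainties and 1000 fb$^{-1}$, we find $|\lambda_{1W}|<0.009$, $|\lambda_{2W}|<0.003$ and $|\tilde\lambda_W|<0.0075$ at 95% C.L. The best published values in this framework are 0.04, 0.01 and 0.01. No analysis of the same events can improve our statistical limits by more than a factor of about 1.4. With all four $HWW$ parameters free, we obtain $|\lambda_{1W}|<0.013$ and $|\lambda_{2W}|<0.007$. The $\lambda_{2W}$ limit and these two simultaneous limits follow from relations valid for any cuts and parton densities. The other limits use approximations, which we state and test against the published coefficients.

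## 1 Introduction

At the LHC, $W$ and $Z$ fusion contribute to the same final state. At an electron-proton collider, the charged-current (CC) process $e^-p\to\nu_eHj$ proceeds through the $HWW$ vertex alone. For conserved currents, we parametrize this vertex as

$$
\Gamma^{\mu\nu}=gm_W\kappa_Wg^{\mu\nu}-\frac{g}{m_W}\Big[\lambda_{1W}(q_1^\nu q_2^\mu-g^{\mu\nu}q_1\!\cdot\! q_2)-\lambda_{2W}g^{\mu\nu}(q_1^2+q_2^2)+\tilde\lambda_W\epsilon^{\mu\nu\alpha\beta}q_{1\alpha}q_{2\beta}\Big].\tag{1.1}
$$

This is the vertex of Ref. [1], with the sign correction noted in Ref. [2]. The standard model (SM) has $\kappa_W=1$ and all $\lambda$'s zero. The parameters $\lambda_{1W}$ and $\lambda_{2W}$ are $CP$-even, and $\tilde\lambda_W$ is $CP$-odd.

Azimuthal correlations were proposed as probes of these structures in Refs. [3, 4] and applied to the LHeC in Ref. [5]. Sharma and Shivaji [1] used two bins of $|\Delta\phi|$, the angle between the missing transverse momentum and the jet. For 1000 fb$^{-1}$ they obtained limits of 0.04, 0.01 and 0.14 on $\lambda_{1W}$, $\lambda_{2W}$ and $\tilde\lambda_W$. They later used the signed angle to reach about 0.01 on $\tilde\lambda_W$, with statistical errors only [2]. QCD corrections to the angular distributions are a few per cent [6]. A shape analysis in a different operator basis, with a different selection, is given in Ref. [7]; we do not compare with it numerically. The signed angle has recently been applied to Higgs pairs at a muon-proton collider [8].

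Our tools are established ones. Optimal observables were introduced in Refs. [9], and matrix element and Fisher information methods were applied to $HVV$ couplings in Refs. [10, 11]. Azimuthal decompositions of boson fusion amplitudes were studied in Ref. [12]. The split of the Higgs-gauge operator into self-dual parts is familiar from Ref. [13].

In this paper we show that the information on each $HWW$ parameter is tied to the *quadratic* coefficients of the cross section. The new results are the relations (2.11), the bounds (3.5) and the limits of section 4. We perform no simulation. The simulated inputs come from Ref. [1], and the remaining integrals are evaluated by hand.

## 2 BSM effects in single Higgs production

Consider $e^-(l)\,q(k)\to\nu_e(l')\,q'(k')\,H$, with $q_1=l-l'$, $q_2=k-k'$ and $Q_i^2=-q_i^2$. Let $s=2l\cdot k=xS$ and $s'=2l'\cdot k'$, where $S=4E_eE_p$. We write

$$
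l'=z_1l+\frac{Q_1^2}{s}k+\mathbf p_1,\qquad k'=z_2k+\frac{Q_2^2}{s}l+\mathbf p_2 .
$$

The transverse momenta have magnitudes $p_i=\sqrt{z_i}\,Q_i$ and signed relative angle $\Delta\phi$. It follows that

$$
ss'=z_1z_2s^2+Q_1^2Q_2^2-2s\,p_1p_2\cos\Delta\phi .\tag{2.1}
$$

All these variables can be reconstructed. Transverse momentum balance gives $\mathbf p_1$, and the $E-p_z$ of the $Hj$ system gives $y=1-z_1$. Then $x$ follows from $xyS=M_{Hj}^2+Q_1^2$. We define

$$
t_i=Q_i^2/m_W^2,\qquad T=t_1+t_2,\qquad p^2=t_1t_2,\qquad \rho^2=s'/s .
$$

**The amplitude.** For an incoming quark, the currents are $J_1^\mu=\langle l'|\gamma^\mu|l]$ and $J_2^\mu=\langle k'|\gamma^\mu|k]$. Their product is $J_1\cdot J_2=2\langle l'k'\rangle[kl]$, so $|\mathcal M_{\rm SM}|^2\propto ss'$. Expanding the $\lambda_{1W}$ structure gives

$$
q_1\!\cdot\!q_2-\frac{(q_2\!\cdot\!J_1)(q_1\!\cdot\!J_2)}{J_1\!\cdot\!J_2}
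=\frac{s+s'}2-\frac{\langle l'k\rangle\langle k'l\rangle[lk]}{2\langle l'k'\rangle}-\frac{[l'k][k'l]\langle k'l'\rangle}{2[kl]}
=\frac{sR+s'R^*}{2}.
$$

The last step uses the Schouten identity in the form

$$
R\equiv\frac{\langle l'l\rangle\langle kk'\rangle}{\langle l'k'\rangle\langle kl\rangle}=1-\frac{\langle l'k\rangle\langle k'l\rangle}{\langle l'k'\rangle\langle kl\rangle}.
$$

These two expressions give $|R|^2=Q_1^2Q_2^2/(ss')$ and $|1-R|^2=z_1z_2s/s'$. Together with Eq. (2.1), they fix

$$
\xi\equiv\frac{s'R}{m_W^2}=\frac1{m_W^2}\Big(\frac{Q_1^2Q_2^2}{s}-p_1p_2e^{i\Delta\phi}\Big),\qquad|\xi|=p\rho .\tag{2.2}
$$

The terms $sR$ and $s'R^*$ come from the two duality components of the field strengths, so the $CP$-odd vertex multiplies them by $\mp i$. Hence

$$
\frac{\mathcal M}{\mathcal M_{\rm SM}}=\kappa_W-\lambda_{2W}T+\frac12\Big[(\lambda_{1W}-i\tilde\lambda_W)\frac{\xi}{\rho^2}+(\lambda_{1W}+i\tilde\lambda_W)\,\xi^*\Big].\tag{2.3}
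$$

Reversing the orientation of $\Delta\phi$ changes only the sign of $\tilde\lambda_W$. For antiquarks, crossing $k\leftrightarrow-k'$ gives $|\mathcal M_{\rm SM}|^2\propto z_1z_2s^2$. It also replaces $\xi/\rho^2$ and $\xi$ in Eq. (2.3) by $-p_1p_2e^{i\Delta\phi}/(z_1m_W^2)$ and $-p_1p_2e^{i\Delta\phi}/(z_2m_W^2)$, respectively.

**Optimal weights.** For a single parameter we write $X=X_{\rm SM}+X_i\lambda_i+X_{ii}\lambda_i^2$, as in Ref. [1]. We denote the quadratic coefficient of $\tilde\lambda_W$ by $\tilde X$. The optimal event weight is $w_i=\partial\ln d\sigma/\partial\lambda_i$ at the SM point [9]. Equation (2.3) gives

$$
w_2=-2T,\qquad
w_1+i\tilde w=\frac{(1+\rho^2)\,\xi-\theta\,(z_1+z_2)\,p_1p_2e^{i\Delta\phi}/m_W^2}{\rho^2+\theta z_1z_2},\tag{2.4}
$$

where $\theta=(\bar d+\bar s)/(u+c)$ is the ratio of parton densities. The information per unit luminosity is

$$
I_i=\int w_i^2\,d\sigma_{\rm SM}.
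$$

Two relations hold for any cuts and any parton densities:

$$
I_i\le4X_{ii},\qquad I_2=4X_{22}.\tag{2.5}
$$

To prove the first, note that any measured density is a positively weighted sum of $|\mathcal M_{\rm SM}+\lambda_i\mathcal M_i|^2$ over unobserved variables. By the Cauchy–Schwarz inequality, the square of its linear coefficient is at most four times the product of its constant and quadratic coefficients. Dividing by the constant coefficient and integrating gives the claim. This is the usual amplitude bound on Fisher information [14], and it holds separately in each bin. For the second relation, $\mathcal M_2=-T\mathcal M_{\rm SM}$ in every parton channel, so both sides equal $4\int T^2d\sigma_{\rm SM}$.

**The azimuthal average.** To find $I_1$ and $\tilde I$, we set $\Sigma=ys=M_{Hj}^2+Q_1^2$ and

$$
\alpha=\frac{Q_2^2}{\Sigma},\quad\beta=\frac{Q_1^2}{\Sigma},\quad\zeta=(1-\alpha)(1-\beta)-\frac{m_H^2}{\Sigma},\quad r=z_1\zeta,\quad\gamma=\alpha\beta .
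$$

The condition $(q_1+q_2)^2=m_H^2$ reads $|\mathbf p_2+\alpha\mathbf p_1|^2=Q_2^2\zeta$. At fixed $x,y,Q_1^2,Q_2^2$, the jet momentum therefore moves on a circle,

$$
p_2e^{i\Delta\phi}=-\alpha p_1+Q_2\sqrt\zeta\,e^{i\psi}.
$$

The angle $\psi$ is the jet azimuth about the collision axis in the $Hj$ rest frame. Substituting in Eq. (2.2) gives

$$
\xi=p\,\omega,\qquad\rho=|\omega|,\qquad\omega=\sqrt\gamma-\sqrt r\,e^{i\psi}.\tag{2.6}
$$

The phase space of the neutrino is proportional to $dy\,dQ_1^2$, and that of the $Hj$ system to $d\alpha\,d\psi$. Including the flux and the propagators, the quark channel has $d\sigma_{\rm SM}=|\omega|^2d\mu$, with

$$
d\mu\propto f(x)\,dx\,\frac{d\Sigma}{\Sigma}\,\frac{dt_1}{(1+t_1)^2}\,\frac{dt_2}{(1+t_2)^2}\,\frac{d\psi}{2\pi}.\tag{2.7}
$$

From Eq. (2.3), the densities with respect to $d\mu$ in this channel are

$$
\begin{aligned}
X_{11}&:\ \tfrac14p^2\big(1+|\omega|^4+2\,{\rm Re}\,\omega^2\big), &
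\tilde X&:\ \tfrac14p^2\big(1+|\omega|^4-2\,{\rm Re}\,\omega^2\big),\\
I_1&:\ p^2(1+|\omega|^2)^2\frac{({\rm Re}\,\omega)^2}{|\omega|^2}, &
\tilde I&:\ p^2(1+|\omega|^2)^2\frac{({\rm Im}\,\omega)^2}{|\omega|^2}.
\end{aligned}\tag{2.8}
$$

In particular, $I_1+\tilde I\ge4X_{11}$ point by point. The average over $\psi$ decides how this total is shared. Denoting that average by a bar, we have

$$
\begin{gathered}
\overline{|\omega|^2}=r+\gamma,\qquad\overline{|\omega|^4}=r^2+4r\gamma+\gamma^2,\qquad\overline{\omega^2}=\gamma,\\
\overline{({\rm Im}\,\omega)^2}=\frac r2,\qquad\overline{|\omega|^2({\rm Im}\,\omega)^2}=\frac{r(r+\gamma)}2,\qquad
\overline{\frac{({\rm Im}\,\omega)^2}{|\omega|^2}}=\frac{1-d}2,
\end{gathered}\tag{2.9}
$$

where $d=\max(0,\,1-r/\gamma)$. The first five averages are polynomial. For the last, use $({\rm Im}\,\omega)^2/|\omega|^2=\frac12(1-{\rm Re}\,\omega/\omega^*)$ and expand $1/\omega^*$ as a geometric series. The constant Fourier term of $\omega/\omega^*$ is $1-r/\gamma$ for $r<\gamma$ and zero for $r>\gamma$.

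For any selection that does not depend on $\psi$, we obtain

$$
\begin{aligned}
X_{11}+\tilde X&=\tfrac12\!\int\! d\mu\,p^2(1+r^2+4r\gamma+\gamma^2), &X_{11}-\tilde X&=\int\! d\mu\,p^2\gamma,\\
\tilde I&=\tfrac12\!\int\! d\mu\,p^2\big[1-d+2r+r(r+\gamma)\big], &X_1&=\int\! d\mu\,p\sqrt\gamma\,(1+2r+\gamma).
\end{aligned}\tag{2.10}
$$

Using also $I_1+\tilde I=\int d\mu\,p^2(1+|\omega|^2)^2$, we arrive at the central relations

$$
\boxed{\;I_1=3X_{11}-\tilde X+U+V,\qquad\tilde I=X_{11}+\tilde X+U-V,\;}\tag{2.11}
$$

with

$$
U=\int d\mu\,p^2r\ \ge0,\qquad V=\tfrac12\int d\mu\,p^2(d+3r\gamma+\gamma^2)\ \ge0 .
$$

Thus $I_1\ge3X_{11}-\tilde X$ for any quark density. The corresponding bound $\tilde I\ge X_{11}+\tilde X$ requires $U\ge V$, which we examine in the next section.

## 3 Signal vs background

We keep the setup of Ref. [1]: unpolarized beams with $E_e=60$ GeV and $E_p=7$ TeV, and the decay $H\to b\bar b$. The selection requires $p_T(j),p_T(b)>30$ GeV, missing $E_T>25$ GeV and $M_{Hj}>250$ GeV, together with mass window, isolation and rapidity cuts. It leaves 819 signal and 68 background events per 100 fb$^{-1}$, a background-to-signal ratio $b=0.083$. Table 1 lists the published coefficients, whose Monte Carlo and rounding errors we inherit.

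| Bin | $X_{\rm SM}$ | $X_1$ | $X_2$ | $X_{11}$ | $X_{22}$ | $\tilde X$ |
|---|---|---|---|---|---|---|
| $\lvert\Delta\phi\rvert<\pi/2$ | 3.3 | −5.2 | −21.8 | 14.0 | 73.7 | 15.9 |
| $\lvert\Delta\phi\rvert>\pi/2$ | 4.9 | 12.3 | −38.8 | 27.1 | 178.1 | 17.6 |
| Sum | 8.2 | 7.1 | −60.6 | 41.1 | 251.8 | 33.5 |

*Table 1: CC coefficients in fb after all cuts, from table 3 of Ref. [1].*

To apply Eq. (2.11) to these numbers we make two approximations. We compute the *ratios* of the $I$'s to the $X$'s in the quark channel, and we keep only the $M_{Hj}$ cut, which is independent of $\psi$, in those ratios. Antiquarks and the other cuts still enter through the $X$'s. To compare $U$ with $V$, we also take the shape $xf(x)\propto(1-x)^3$, whose normalization cancels.

**Evaluation of $U$ and $V$.** Let $\langle\cdots\rangle$ denote the average with weight $p^2d\mu$. Set $n=\Sigma/m_W^2$ and $x_0=\Sigma/S$. For $m_W=80.4$ GeV and $m_H=125$ GeV, the weight is

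$$
\frac{dn}{n}\,\frac{dx}{x}(1-x)^3\;g(t_1)\,dt_1\;g(t_2)\,dt_2,\qquad g(t)=\frac t{(1+t)^2}.\tag{3.1}
$$

Its domain is

$$
x>x_0=\frac{n}{260},\qquad t_1<n-9.67,\qquad t_2<N\equiv n-\frac{2.42}{1-\beta},
$$

with $\beta=t_1/n$, $\alpha=t_2/n$ and $z_1=1-x_0/x$. At fixed $n$, the variable $z_1$ is independent of $(t_1,t_2)$. The integrals of $r$, $\gamma$ and their powers over $x$ and $t_2$ are then elementary.

It remains to bound $\langle d\rangle$. At fixed $n$, the probability density of $z_1$ is at most $1/Z$, where

$$
Z=\frac{x_0\int_{x_0}^1(1-x)^3\,dx/x}{\max_{x\ge x_0}x(1-x)^3}.
$$

Since $d$ decreases with $z_1$, its average is largest when $z_1$ is uniform on $[0,Z]$. That average is $\varphi\big(\gamma/(Z\zeta)\big)$, where $\varphi(\tau)=\tau/2$ for $\tau\le1$ and $\varphi(\tau)=1-1/(2\tau)$ for $\tau\ge1$.

Now put $a=t_2/N$ and $B=\beta/[Z(1-\beta)]$, so that $\gamma/(Z\zeta)=Ba/(1-a)$. Because $g(t_2)\,dt_2\le da/a$, the $t_2$ integral is at most

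$$
\int_0^1\frac{da}{a}\,\varphi\Big(\frac{Ba}{1-a}\Big)=\frac B2\ln\Big(1+\frac1B\Big)+\Big(1+\frac1{2B}\Big)\ln(1+B)-\frac12\equiv\Phi(B).
$$

Therefore, at fixed $n$,

$$
\langle d\rangle\le\frac{\int dt_1\,g(t_1)\,\Phi(B)}{\int dt_1\,g(t_1)\,\big[\ln(1+N)-N/(1+N)\big]}.\tag{3.2}
$$

We evaluate the $t_1$ integrals with a four-point Gauss rule in $\ln(1+t_1)$. For the $n$ integral we use six nodes, spaced by about 0.5 in $\ln n$. Table 2 gives the results.

| $n$ | Weight | $\langle z_1\rangle$ | $Z$ | $\langle\zeta\rangle$ | $2\langle r\rangle$ | Bound (3.2) | $\langle3r\gamma+\gamma^2\rangle$ | $\langle\gamma\rangle$ |
|---|---|---|---|---|---|---|---|---|
| 12.5 | 0.11 | 0.53 | 0.61 | 0.40 | 0.43 | 0.22 | 0.02 | 0.038 |
| 20 | 0.25 | 0.47 | 0.70 | 0.42 | 0.40 | 0.25 | 0.03 | 0.063 |
| 33 | 0.29 | 0.39 | 0.71 | 0.46 | 0.36 | 0.23 | 0.03 | 0.069 |
| 55 | 0.22 | 0.31 | 0.58 | 0.51 | 0.31 | 0.21 | 0.03 | 0.065 |
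| 90 | 0.11 | 0.21 | 0.36 | 0.55 | 0.23 | 0.23 | 0.02 | 0.058 |
| 150 | 0.02 | 0.11 | 0.16 | 0.58 | 0.13 | 0.28 | 0.02 | 0.050 |
| Average | | | | | 0.35 | 0.23 | 0.03 | 0.062 |

*Table 2: Averages with the weight (3.1).*

We find $\langle2r-d-3r\gamma-\gamma^2\rangle\gtrsim0.09$, so $U>V$. With the steeper shape $(1-x)^4$, this margin is about 0.07.

**Checks against the simulation.** No parameter has been fitted to table 1, so Eq. (2.10) provides two tests. Using $\langle r^2+4r\gamma+\gamma^2\rangle\simeq0.09$ and $p=n\sqrt\gamma$, we predict

$$
\frac{X_{11}-\tilde X}{X_{11}+\tilde X}=\frac{2\langle\gamma\rangle}{1.09}=0.11,\tag{3.3}
$$

$$
\frac{X_1}{X_{11}+\tilde X}=\frac{2}{1.09}\Big\langle\frac{1+2r+\gamma}{n}\Big\rangle=0.094.\tag{3.4}
$$

The simulation of Ref. [1], which includes antiquarks, smearing and all cuts, gives 0.102 and 0.095. Both ratios involve large cancellations around the circle. They are sensitive to the second and first harmonics, respectively, of any acceptance variation in $\psi$.

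Dropping the positive terms $U+V$ and $U-V$ from Eq. (2.11), and using Eq. (2.5) for $I_2$, we adopt

$$
I_1\ge89.8\ {\rm fb},\qquad\tilde I\ge74.6\ {\rm fb},\qquad I_2=1007\ {\rm fb}.\tag{3.5}
$$

By table 2, the dropped terms are at least about 24 fb for $I_1$ and 6 fb for $\tilde I$.

**Size of the approximations.** The following are estimates rather than bounds.

- *Jet and neutrino $p_T$ cuts.* They act at small $t_i$, where $g(t)$ vanishes, and remove roughly a tenth of the weight (3.1).
- *Rapidity cuts.* They remove 3.5% of the SM signal [1].
- *The $b$-jet $p_T$ cut.* Its acceptance varies between about 0.7 and 0.9 with the Higgs transverse momentum. All densities in Eq. (2.8) are non-negative, so even the least favourable variation costs only the ratio of these values.
- *Antiquarks.* By Eqs. (2.4) and (2.9), a weight proportional to $\sin\psi$ gives the information density
$$\frac{p^2r}{2}\,\frac{[1+r+\gamma+\theta(z_1+\bar z_2)]^2}{r+\gamma+\theta z_1\bar z_2},\qquad\bar z_2=\zeta+z_1\gamma .$$
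At typical values from table 2, antiquarks raise this by a fraction of about $0.4\,\theta$. They raise $X_{11}+\tilde X$ by about $0.5\,\theta$, so the ratio changes little.

We expect the net effect on $I_1$ and $\tilde I$ to be about 10%. None of these approximations affects $I_2$.

## 4 Projected constraints on BSM parameters

We assume the SM hypothesis, a luminosity $\mathcal L=1000$ fb$^{-1}$ and parton-level reconstruction. We take the background to have the shape of the signal, and vary this assumption below. We expand the likelihood to second order about the SM point. At the one parameter limits found below, the root-mean-square (rms) non-standard amplitude is at most 2% of the SM one.

### 4.1 One parameter analysis

As in Ref. [1], each of the two $|\Delta\phi|$ bins, labelled $k$, has an independent normalization uncertainty $\delta=5\%$. The expected yields are $N_k=(1+b)\mathcal LX_{\rm SM}^{(k)}=3574$ and $5307$.

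For the unbinned Poisson likelihood, the Fisher matrix has the following entries:

- $\mathcal LI_i/(1+b)$ for the coupling;
- $N_k+\delta^{-2}$ for the normalization of bin $k$;
- $\mathcal LX_i^{(k)}$ for their mixing.

Profiling the normalizations gives

$$
\chi^2=\lambda_i^2\left[\frac{\mathcal LI_i}{1+b}-\sum_k\frac{(\mathcal LX_i^{(k)})^2}{N_k+\delta^{-2}}\right].\tag{4.1}
$$

If only the bin yields are used, $I_i$ becomes $\sum_k(X_i^{(k)})^2/X_{\rm SM}^{(k)}$. Equation (4.1) then reduces to the linearized $\chi^2$ of Ref. [1], and it reproduces their $CP$-even limits as 0.037 and 0.011.

With Eq. (3.5), the bracket is at least $4.96\times10^4$ for $\lambda_{1W}$ and at least $6.89\times10^4$ for $\tilde\lambda_W$. For $\lambda_{2W}$ it equals $5.47\times10^5$. Table 3 gives the limits at $\chi^2=3.84$. Its last row follows from $I_i\le4X_{ii}$ with no background and no systematic error.

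| Analysis | $\lvert\lambda_{1W}\rvert$ | $\lvert\lambda_{2W}\rvert$ | $\lvert\tilde\lambda_W\rvert$ |
|---|---|---|---|
| Ref. [1], $\delta=5\%$ | 0.04 | 0.01 | 0.14 |
| **This work, $\delta=5\%$** | **0.0088** | **0.0027** | **0.0075** |
| $\Delta\phi$ analyses, statistical only | 0.0103 | 0.0030 | 0.01 [2] |
| This work, statistical only | 0.0068 | 0.0020 | 0.0075 |
| Best possible for these events | 0.0048 | 0.0020 | 0.0054 |

*Table 3: Expected 95% C.L. limits. The first two entries in the third row are our evaluation of the two-bin analysis with $\delta=0$.*

With the same normalization uncertainties, both $CP$-even limits improve by a factor of about four. Part of this gain is additional information, as the statistical rows show. The rest arises because the variation of $w_i$ inside a bin does not depend on the normalization of that bin.

For $\tilde\lambda_W$, the full kinematics carry nearly twice the information of the signed angle used in Ref. [2]. The improvement would therefore survive an error in $\tilde I$ several times larger than our estimate. For example, the least favourable $b$-jet acceptance would give a limit of about 0.0086. Our statistical limits lie within factors of 1.41, 1.04 and 1.40 of the best possible ones.

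Three further effects would need attention in an experiment.

*Background shape.* With the weights (2.4), the statistical error depends on the background only through the replacement $b\to\int w_i^2d\sigma_{\rm bkg}/I_i$. A value five times larger than we assumed weakens the statistical limits by 14%.

*Resolution.* An unbiased smearing of the weights with relative rms $\epsilon$ leaves their response to $\lambda_i$ unchanged and multiplies their second moment by $1+\epsilon^2$. For $\epsilon=0.2$, the limits weaken by about 4% or less.

*Shape uncertainties.* Unlike the two-bin analysis, ours needs the SM prediction inside each bin. By the Cauchy–Schwarz inequality, a relative distortion with rms $\epsilon$ shifts the fitted $\lambda_{1W}$ and $\lambda_{2W}$ by at most about $0.4\,\epsilon$ and $0.13\,\epsilon$. A least favourable 1% distortion, added in quadrature, gives limits of 0.012 and 0.004. The QCD corrections of Ref. [6] should therefore be included in a real fit. Distortions that are even under $\Delta\phi\to-\Delta\phi$ do not bias $\tilde\lambda_W$. As for any signed-angle observable, interpreting a signal as $CP$ violation assumes that absorptive phases are negligible [11].

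For comparison, the ATLAS Run 2 combination has an expected interval $c_{H\tilde W}\in[-0.28,0.29]$ at $\Lambda=1$ TeV [15]. With $|\tilde\lambda_W|=2v^2|c_{H\tilde W}|/\Lambda^2$, this corresponds to $|\tilde\lambda_W|\lesssim0.035$. That fit relies on gauge relations to the neutral Higgs vertices, which CC production does not need.

### 4.2 Four parameter analysis

Two bin yields cannot determine three $CP$-even parameters, but the full kinematics can. We now leave $\kappa_W$, $\lambda_{1W}$, $\lambda_{2W}$ and $\tilde\lambda_W$ all free near the SM point. An arbitrary common normalization is absorbed in $\kappa_W$. The separate bin normalizations of section 4.1 are not included here.

The weight $\tilde w$ is odd under $\Delta\phi\to-\Delta\phi$, while the other weights are even. The $CP$-odd parameter therefore decouples, and its limit is unchanged. For the $CP$-even parameters,

$$
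\chi^2=\frac{\mathcal L}{1+b}\,\mathcal Q,\qquad\mathcal Q=\min_{\kappa_W}\int d\sigma_{\rm SM}\,\big[2(\kappa_W-1)+\lambda_{1W}w_1+\lambda_{2W}w_2\big]^2 .
$$

We bound $\mathcal Q$ using only table 1 and Eq. (2.5), without the approximations of section 3. In each bin, we split the integral into a squared mean and a variance.

The mean of $w_i$ in bin $k$ is $X_i^{(k)}/X_{\rm SM}^{(k)}$. The means differ between the bins by $4.086$ for $w_1$ and by $-1.312$ for $w_2$. After minimizing over $\kappa_W$, the mean terms give

$$
\frac{3.3\times4.9}{8.2}\,(4.086\,\lambda_{1W}-1.312\,\lambda_{2W})^2\ {\rm fb}.
$$

By Eq. (2.5), the integrated variance of $w_i$ in bin $k$ is at most $4X_{ii}^{(k)}-(X_i^{(k)})^2/X_{\rm SM}^{(k)}$, with equality for $w_2$. For $w_2$, the two bins give $150.8$ and $405.2$ fb. For $w_1$, they give at most $47.8$ and $77.5$ fb. Whatever the correlation between the two weights, the reverse triangle inequality implies

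$$
\begin{aligned}
\mathcal Q/{\rm fb}\ \ge\ &(5.74\,\lambda_{1W}-1.84\,\lambda_{2W})^2+\big(12.28\,|\lambda_{2W}|-6.91\,|\lambda_{1W}|\big)_+^2\\
&+\big(20.13\,|\lambda_{2W}|-8.80\,|\lambda_{1W}|\big)_+^2 ,
\end{aligned}\tag{4.2}
$$

where $(u)_+=\max(u,0)$.

At fixed $\lambda_{1W}$, the right-hand side has its minimum $24.1\,\lambda_{1W}^2$ at $\lambda_{2W}=0.46\,\lambda_{1W}$. At fixed $\lambda_{2W}$, it has its minimum $89.5\,\lambda_{2W}^2$ at $\lambda_{1W}=1.72\,\lambda_{2W}$. With the other three parameters profiled, the 95% C.L. limits are therefore at least as strong as

$$
|\lambda_{1W}|\lesssim0.013,\qquad|\lambda_{2W}|\lesssim0.007 .\tag{4.3}
$$

Both are tighter than the limits of Ref. [1], where the other parameters were fixed.

## 5 Conclusions

We have related the information on the non-standard $HWW$ parameters in $e^-p\to\nu_eHj$ to the quadratic coefficients of the cross section. For the selection and normalization uncertainties of Ref. [1], the projected limits become 0.009 on $\lambda_{1W}$, 0.003 on $\lambda_{2W}$ and 0.0075 on $\tilde\lambda_W$. The corresponding statistical limits are within a factor of about 1.4 of the best that these events allow. A fit of all four parameters still improves on the published one parameter limits for the $CP$-even $\lambda$'s.

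Under the statistical assumptions of section 4, the $\lambda_{2W}$ limit, the best possible limits and Eq. (4.3) hold at leading order for any parton densities and for the full selection. The $\lambda_{1W}$ and $\tilde\lambda_W$ limits in table 3 also use the approximations of section 3. These reproduce two ratios of the published simulation, but we have not bounded their error rigorously. We do not improve the limits on $\kappa_W$ or on the $HZZ$ parameters. A detector-level study can use the closed-form weights (2.4) directly.
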